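\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bx}{\mathbf{x}}
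\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Uniform discreteness and rationality of $F$-jumping numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal $F$-finite scheme and $\Delta$ an effective $\Q$-divisor such that $K_X+\Delta$ is $\Q$-Cartier or, more generally, the anti-log-canonical algebra is finitely generated. We prove that, for every $k$, the $k$th $F$-jumping numbers of all ideals on $(X,\Delta)$ satisfy the ascending chain condition and have only rational accumulation points. No $F$-purity is assumed. The pair may vary too, as long as its index is prime to $p$ and its index, its embedding dimension and the number of generators of its test ideal stay bounded. None of the three bounds can be dropped. In particular, in every characteristic $p>0$, the second $F$-jumping numbers on three-dimensional Gorenstein cyclic quotient singularities are dense in an interval.
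\end{abstract}
\maketitle

\section{Introduction}

On a normal $\Q$-Gorenstein complex variety, the multiplier ideals $\mathcal{J}(X,\fa^t)$ change only at a discrete set of rational exponents, the jumping numbers of $\fa$ \cite{ELSV}. This is a statement about one ideal, and it can be read off from one log resolution. It is much harder to control these numbers when the ideal varies. For the first of them, the log canonical threshold, such control is given by the ascending chain condition and the rationality of accumulation points; see \cite{dFM}, \cite{dFEM} and \cite{HMX}.

In characteristic $p>0$ the corresponding invariants are the \emph{$F$-jumping numbers}, the exponents at which the test ideal $\tau(X;\Delta,\fa^t)$ drops. Here even the statement about one ideal is not obvious. It was first proved for regular rings, in \cite{BMS08}, \cite{BMS09} and \cite{KLZ}. Blickle, Schwede, Takagi and Zhang \cite{BSTZ} then proved it for normal $F$-finite pairs with $K_X+\Delta$ $\Q$-Cartier of index prime to $p$, provided that $X$ is essentially of finite type over a field or $\fa$ is principal. That proviso and the condition on the index were removed in \cite{STZ} and \cite{ST}. In \cite{CEMS} the $\Q$-Cartier hypothesis was relaxed to finite generation of the \emph{anti-log-canonical algebra} $\bigoplus_{m\ge 0}\cO_X(\lfloor -m(K_X+\Delta)\rfloor)$; see also \cite{GS}. Some hypothesis of this kind is needed, because Ajit \cite{Aj} has found irrational $F$-jumping numbers on normal varieties. In characteristic zero, Hacon and Urbinati \cite{HU} have found jumping numbers that accumulate.

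None of these theorems is uniform in $\fa$. The closest uniform results are due to Sato. He proved the ascending chain condition for $F$-pure thresholds, first on a fixed strongly $F$-regular germ \cite{Sa19}, and then on sharply $F$-pure pairs of bounded embedding dimension and bounded index prime to $p$ \cite{Sa21}. On a strongly $F$-regular pair the $F$-pure threshold is the first $F$-jumping number. We make the theorem of \cite{BSTZ} uniform for \emph{every} $F$-jumping number, with no assumption of $F$-regularity or $F$-purity.

\begin{mainthm}
Fix a prime $p$. Let $\cP$ be a class of pairs $(X,\Delta)$, with $X$ normal and $F$-finite of characteristic $p$ and $\Delta$ an effective $\Q$-divisor, of one of the following two kinds.
\begin{itemize}
\item[(A)] $\cP$ consists of one pair, whose anti-log-canonical algebra is locally finitely generated. For instance, $K_X+\Delta$ may be $\Q$-Cartier of any index.
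\item[(B)] There are integers $r$ and $N$, with $p\nmid r$, such that for every pair in $\cP$ the divisor $r(K_X+\Delta)$ is Cartier, and at every point of $X$ the maximal ideal and the test ideal $\tau(X;\Delta)$ are each generated by $N$ elements. For sharply $F$-pure pairs the condition on $\tau(X;\Delta)$ may be omitted.
\end{itemize}
Then the $F$-jumping numbers of each nonzero proper ideal sheaf $\fa$ form a discrete set of rational numbers $\xi_1(X,\Delta,\fa)<\xi_2(X,\Delta,\fa)<\cdots$. Moreover, for every $k\geq 1$ the set
\[
\Xi_k(\cP)=\{\,\xi_k(X,\Delta,\fa) : (X,\Delta)\in\cP,\ 0\neq\fa\subsetneq\cO_X\,\}
\]
satisfies the ascending chain condition, and its closure in $\R$ is contained in $\Q$.
\end{mainthm}

The first conclusion is the known one, and it contains the main theorem of \cite{BSTZ}. The second is the new one. It says that for all $t>0$ and $k$ there is an $\epsilon>0$, independent of the ideal, such that none of the first $k$ $F$-jumping numbers lies in $(t-\epsilon,t)$. If $t$ is irrational, none lies in $(t-\epsilon,t+\epsilon)$. The example $\xi_k(\bA^1,0,(x^n))=k/n$ shows that descending chains do occur and that $\epsilon$ must depend on $k$. Theorem \ref{ThmGap} is a stronger version that does not mention $k$: it applies to all $F$-jumping numbers that follow a gap of length at least $\delta$.

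In view of \cite{HMX}, one would like to bound only the dimension and the index in (B), at least for mild singularities. This turns out to be impossible.

\begin{thm*}[Theorem \ref{ThmQuotient}]
Let $\cP$ be the class of three-dimensional Gorenstein cyclic quotient singularities over $\F_p$ of order prime to $p$, with $\Delta=0$. For every $k\ge 2$, the closure of $\Xi_k(\cP)$ contains the interval $\bigl[\frac1{3p},\frac1{3p}+\frac1{18p^2}\bigr]$.
\end{thm*}

The other two bounds in (B) are needed as well; see Theorem \ref{ThmGenerators} and the opening of Section \ref{SecExamples}.

The proof of the Main Theorem takes place among Cartier modules, because the limit of a sequence of pairs need not be a pair. Section \ref{SecCartier} attaches a filtration $M^t$ to a Cartier module $M$ and an ideal, and recovers test ideals from such filtrations. Section \ref{SecUniform} has two steps. The first controls the jumps that can be seen modulo a fixed power of the maximal ideal. It uses ultraproducts, following de Fernex and Musta\c{t}\u{a} \cite{dFM} and Sato, and it extends Sato's treatment in \cite{Sa19} of the exponent at which a test ideal enters a fixed $\fm$-primary ideal. His perturbation estimates are replaced here by an induction based on Nakayama's lemma. A higher $F$-jumping number need not be visible modulo any fixed power of the maximal ideal. The second step shows that it becomes visible after a controlled dilation and translation, provided that a gap precedes it. The counterexamples are in Section \ref{SecExamples}, and Section \ref{SecQuestions} lists what remains open.

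\section{Notation and preliminaries on test ideals}

Apart from ultraproducts, all rings and schemes are noetherian of characteristic $p$. The letters $q$ and $Q$ denote powers of $p$. An additive map $\psi$ between modules is \emph{$q^{-1}$-linear} if $\psi(x^qm)=x\psi(m)$. If $\fa$ is generated by $l$ elements, the pigeonhole principle gives
\begin{equation}\label{EqPigeon}
\fa^{u}\,(\fa^{v})^{[q]}=\fa^{u+qv}\qquad\text{for all } u\ge (l-1)(q-1),\ v\geq 0 .
\end{equation}

A \emph{pair} $(X,\Delta)$ consists of a normal integral separated $F$-finite scheme and an effective $\Q$-divisor. By \cite[Section 2]{BSTZ}, $X$ is covered by finitely many affine charts $\Spec R$ that have a canonical module $\omega_R=R(K_R)$ with $F^!\omega_R\cong\omega_R$. We work on such a chart. For a $\Q$-divisor $D$, we regard $R(D)=R(\lfloor D\rfloor)$ as a submodule of the fraction field. The trace of Frobenius and its iterates give nonzero $q^{-1}$-linear endomorphisms $\Tr_q$ of the fraction field, and
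\begin{equation}\label{EqTrace}
\Tr_q\bigl(R(K_R+\lceil qD\rceil)\bigr)\subseteq R(K_R+\lceil D\rceil).
\end{equation}

\begin{definition}
Let $\fa\ne0$ be an ideal and $t\geq0$. For an ideal $J$ put
\[
\cD_q(J)=\Tr_q\bigl(\fa^{\lceil t(q-1)\rceil}\,R((1-q)(K_R+\Delta))\,J\bigr).
\]
The (big) \emph{test ideal} $\tau(R;\Delta,\fa^t)$ is the smallest nonzero ideal $J$ with $\cD_q(J)\subseteq J$ for all $q$.
\end{definition}

Note that $\cD_q\cD_{q'}(J)\subseteq\cD_{qq'}(J)$. The test ideal exists, commutes with localization and with adjoining a variable, and does not change when $\fa$ is replaced by a reduction; see \cite{HT}, \cite[Section 3]{BSTZ} and \cite{Sc}.

A number $t>0$ is a \emph{jump} of a decreasing family of modules $(P^s)_{s\geq 0}$ if $P^s\neq P^t$ for all $s<t$. The $F$-jumping numbers are the jumps of $\tau(X;\Delta,\fa^s)$.

Suppose that $(q-1)(K_R+\Delta)$ is principal, with $q>1$. Then $\Delta$ corresponds to a $q^{-1}$-linear map $\phi\colon R\to R$, which is surjective exactly when the pair is sharply $F$-pure. The ideal $\tau=\tau(R;\Delta)$ is the smallest nonzero $\phi$-stable ideal, and $\phi(\tau)=\tau$. By \cite[Lemmas 3.21 and 3.23]{BSTZ}, for $t>0$ and small $\epsilon>0$,
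\begin{equation}\label{EqBSTZ}
\tau(R;\Delta,\fa^t)=\bigcup_{n}\phi^n\bigl(\fa^{\lceil tq^n\rceil}\tau\bigr)=\tau(R;\Delta,\fa^{t+\epsilon}),
\end{equation}
where the union is increasing.

If $R$ is a polynomial ring over $\F_p$ and $\Delta=\frac1{q-1}\Div(g)$, then $\phi(J)=(gJ)^{[1/q]}$ in the notation of \cite{BMS08}. The operation $J\mapsto J^{[1/q]}$ preserves sums of ideals. By \cite[Proposition 2.5]{BMS08}, if the exponents $u\in U$ are pairwise incongruent modulo $q$ and all $c_u\in\F_p$ are nonzero, then
\begin{equation}\label{EqRoot}
\Bigl(\sum_{u\in U}c_u\bx^u\Bigr)^{[1/q]}=\bigl(\bx^{\lfloor u/q\rfloor}:u\in U\bigr).
\end{equation}

\section{Cartier modules and their jumping numbers}\label{SecCartier}

The arguments of this section are adapted from \cite{KLZ}, \cite[Section 5]{BSTZ}, \cite{Bl}, \cite{ST} and \cite{CEMS}. We include them because they will be applied to limit objects, which need not be reduced, $F$-finite or $F$-regular.

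\subsection{The filtration attached to an ideal}

Fix $q>1$. Let $S$ be a ring, $M$ a finitely generated $S$-module, $\psi\colon M\to M$ a \emph{surjective} $q^{-1}$-linear map, and $\fa\subseteq S$ an ideal generated by $l\geq 1$ elements. For $t\ge0$ put
\[
M^t=\sum_{n\geq 0,\ m>tq^n}\psi^n(\fa^mM).
\]
This family is decreasing and $M^t=\bigcup_{s>t}M^s$. Since $M$ is noetherian, $M^{t+\epsilon}=M^t$ for small $\epsilon>0$.

\begin{lemma}\label{LemBasic}
\begin{enumerate}
\item $\psi(M^{qt})=M^t$.
\item $M^{t+1}=\fa M^t$ for $t\ge l$.
\item $M^{(m+l)/q^n}\subseteq\psi^n(\fa^mM)$, and $\psi^n(\fa^mM)\subseteq M^s$ for $0\le s<m/q^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $\psi(M^{qt})$ is the sum of the terms of $M^t$ with $n\ge1$. These contain the terms with $n=0$, because $\fa^mM=\fa^m\psi(M)\subseteq\psi(\fa^{qm}M)$. This proves (1). For $m>lq^n$, equation \eqref{EqPigeon} gives $\fa\,\psi^n(\fa^mM)=\psi^n(\fa^{m+q^n}M)$, and (2) follows. By (1) and (2) we have $M^{(m+l)/q^n}=\psi^n(\fa^mM^l)$, which gives the first inclusion in (3). The second holds by definition.
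\end{proof}

Let $t>0$ be rational. Choose integers $b,h\geq 1$ such that $\alpha=q^bt>l$ and $(q^h-1)\alpha\in\Z$. For a submodule $Y\subseteq M$ put
\begin{equation}\label{EqPsi}
\Psi(Y)=\psi^h\bigl(\fa^{(q^h-1)\alpha}\,Y\bigr).
\end{equation}
The integers $b$ and $h$ depend only on $t$, $q$ and $l$.

\begin{lemma}\label{LemLeft}
The descending chain $\Psi^i(M)$ stabilizes. If $Z$ is its stable value, then $M^s=\psi^b(Z)$ for all $s<t$ close enough to $t$.
\end{lemma}

\begin{proof}
The stabilization is due to Gabber \cite[Lemma 13.1]{Ga} and, in this form, to Blickle \cite{Bl}. We recall the argument. Since $\Psi$ commutes with localization, the supports of $\Psi^i(M)/\Psi^{i+1}(M)$ decrease, so they are constant for $i\ge i_0$. Suppose that this constant set is nonempty, localize at one of its generic points $\fp$, and put $Y=\Psi^{i_0}(M)$. Then $\fp^jY\subseteq\Psi(Y)$ for some $j$. For $x\in\fp^j$,
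\[
x^2Y\subseteq x\Psi(Y)=\Psi(x^{q^h}Y)\subseteq\Psi(x^2Y).
\]
Hence $x^2Y\subseteq\Psi^i(Y)$ for all $i$. So all the $\Psi^i(Y)$ contain one submodule of finite colength in $Y$, and the chain stabilizes at $\fp$. This is a contradiction.

Induction on $i$ and \eqref{EqPigeon} show that $\psi^b\Psi^i(M)=\psi^n(\fa^{q^nt-\alpha}M)$, where $n=b+hi$. By Lemma \ref{LemBasic}(3), this module contains $M^{t-(\alpha-l)/q^n}$ and lies in $M^s$ for all $s<t-\alpha/q^n$. Letting $i$ grow proves the last assertion.
\end{proof}

\begin{proposition}\label{PropDiscrete}
The jumps of $(M^t)$ are rational and have no accumulation point in $\R$.
\end{proposition}

\begin{proof}
By Lemma \ref{LemBasic}, if $t$ is a jump then so is $qt$, and so is $t-1$ when $t>l+1$. The closed set $C$ of accumulation points of jumps inherits both properties. No real number is a limit of jumps from above, and $C\cap\Q=\emptyset$ by Lemma \ref{LemLeft}.

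The image of $C$ in $\R/\Z$ equals that of $C\cap[0,l+1]$. It is therefore compact, stable under multiplication by $q$, and has no accumulation from above. Suppose that it is nonempty, and choose a minimal nonempty closed $q$-stable subset $C'$. The point $c\in C'$ with the least representative in $(0,1)$ is isolated in $C'$. By minimality $\{q^nc:n\ge1\}$ is dense in $C'$, so $q^nc=c$ for some $n\geq 1$. Then $c$ is rational, a contradiction. Thus $C=\emptyset$.

It follows that the image of the set of jumps in $\R/\Z$ is finite and $q$-stable. So every jump is rational.
\end{proof}

\subsection{Test ideals as images of filtrations}

When $(q-1)(K_R+\Delta)$ is principal, \eqref{EqBSTZ} says that $\tau(R;\Delta,\fa^t)=M^t$ for $M=\tau(R;\Delta)$ and $\psi=\phi$. For case (A) of the Main Theorem we need the following substitute. What matters is that the data do not depend on $\fa$.

\begin{proposition}\label{PropPresentation}
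Suppose that the anti-log-canonical algebra of $(R,\Delta)$ is finitely generated. Then there exist $q>1$, a finitely generated graded $R$-algebra $S=R\oplus S_+$, a finitely generated $S$-module $M$, a surjective $q^{-1}$-linear map $\psi\colon M\to M$, and a $q^{-1}$-linear map of $S$-modules $\pi\colon M\to S/S_+=R$, such that
\[
\tau(R;\Delta,\fa^t)=\pi(M^{qt})
\]
for all nonzero ideals $\fa\subseteq R$ and all $t\geq 0$. Here the filtration is formed with $\fa S$.
\end{proposition}

\begin{proof}
Put $\Gamma=K_R+\Delta$ and choose $q>1$ such that $G=-q(q-1)\Gamma$ is integral. Let
\[
S=\bigoplus_{m\ge0}R(mG),\qquad \Omega=\bigoplus_{m\ge0}R(K_R+\lceil -q\Gamma\rceil+mG).
\]
The ring $S$ is a Veronese subring of the anti-log-canonical algebra, so it is finitely generated. The module $\Omega$ is isomorphic to an ideal of $S$. Let $\psi\colon\Omega\to\Omega$ be $\Tr_q\colon\Omega_{qm+1}\to\Omega_m$ in degrees congruent to $1$ modulo $q$, and zero in the other degrees. Let $\pi\colon \Omega\to R$ be $\Tr_q$ in degree zero, and zero in positive degrees. Both maps are well defined by \eqref{EqTrace}, and both are $q^{-1}$-linear over $S$. The map $\pi\psi^{n-1}$ is $\Tr_{q^n}$ on the component
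\[
W_n=R(K_R+\lceil -q^n\Gamma\rceil)
\]
of degree $(q^{n-1}-1)/(q-1)$, and it vanishes on the other components.

Consider the $\psi$-stable submodules $Y\subseteq\Omega$ for which $\Omega/Y$ is $R$-torsion. This family is closed under finite intersections. It is also closed under $\psi$, since $\psi$ becomes surjective over the fraction field of $R$. By \cite[Lemma 13.1]{Ga}, each member contains a member on which $\psi$ is surjective. Over an $F$-finite ring, the submodules $Y$ of a finitely generated Cartier module with $\psi(Y)=Y$ satisfy the descending chain condition \cite{BB}. Hence the family has a smallest member $M$, and $\psi(M)=M$. By minimality,
\begin{equation}\label{EqM}
M=\sum_{j\ge0}\psi^j(c\,\Omega)\qquad\text{whenever $0\neq c\in R$ and $c\,\Omega\subseteq M$.}
\end{equation}

Now fix $\fa$ and $t$, and write $\tau_t=\tau(R;\Delta,\fa^t)$. We claim that $\tau_t\subseteq\sum_{n\ge1}\cD_{q^n}(cR)$ for every nonzero $c\in R$. To see this, pick a nonzero $c'$ in $\cD_p(cR)\cap\cD_{p^2}(cR)\cap\dots\cap\cD_q(cR)$. The ideal $\sum_{Q\geq 1}\cD_Q(c'R)$ is nonzero and stable under all the $\cD_Q$, so it contains $\tau_t$. Each of its terms lies in some $\cD_{q^n}(cR)$ with $n\geq1$, which proves the claim.

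There is a nonzero element of $R$, independent of $n$, that multiplies each of the modules $\fa^{\lceil t(q^n-1)\rceil}R((1-q^n)\Gamma)$ and $\fa^{\lfloor tq^n\rfloor+1}W_n$ into the other. Together with the claim and the stability of $\tau_t$, this gives
\[
\tau_t=\sum_{n\ge1}\pi\psi^{n-1}\bigl(\fa^{\lfloor tq^n\rfloor+1}\,c\,\Omega\bigr)
\]
for all sufficiently divisible nonzero $c\in R$. Choose such a $c$ with $c\,\Omega\subseteq M$. Then $\tau_t\subseteq\pi(M^{qt})$. Conversely, if $m>tq^n$, then
\[
\pi\psi^{n-1}\bigl(\fa^m\psi^j(c\,\Omega)\bigr)\subseteq\pi\psi^{n+j-1}\bigl(\fa^{mq^j}c\,\Omega\bigr)\subseteq\tau_t .
\]
By \eqref{EqM}, this shows that $\pi(M^{qt})\subseteq\tau_t$.
\end{proof}

Propositions \ref{PropDiscrete} and \ref{PropPresentation}, applied on a finite affine cover, give the first conclusion of the Main Theorem. So the numbers $\xi_k=\xi_k(X,\Delta,\fa)$ are defined. We put $\xi_0=0$.

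\section{Uniform discreteness and rationality}\label{SecUniform}

Call a subset of $\R$ \emph{tame} if its closure lies in $\Q$ and it contains no bounded strictly increasing sequence. The Main Theorem will follow from the next result.

\begin{theorem}\label{ThmGap}
Let $\cP$ be as in the Main Theorem and let $\delta>0$. The set of all numbers $\xi_k(X,\Delta,\fa)$ such that
\[
\xi_k(X,\Delta,\fa)-\xi_{k-1}(X,\Delta,\fa)\ge\delta ,
\]
where $(X,\Delta)\in\cP$, the ideal $\fa$ and the integer $k\geq 1$ are arbitrary, is tame.
\end{theorem}

We first prove two propositions about Cartier modules. Fix $q>1$ and $N\geq1$.

\begin{definition}
A \emph{system of size $N$} is a quadruple $(S,M,\psi,\fa)$ as in Section \ref{SecCartier} such that $S$ is local, and its maximal ideal $\fn$, the module $M$ and the ideal $\fa$ are each generated by $N$ elements. For $L\geq 1$, let $V_L$ be the set of all jumps of all the families $(M^t+\fn^LM)_{t\geq0}$ that come from systems of size $N$.
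\end{definition}

By \eqref{EqPigeon}, every system of size $N$ satisfies
\begin{equation}\label{EqCont}
\psi^n\bigl(\fn^{q^n(j+N)}M\bigr)\subseteq\fn^jM .
\end{equation}

\subsection{Jumps modulo a power of the maximal ideal}

\begin{proposition}\label{PropVisible}
The set $V_L$ is tame.
\end{proposition}

\begin{proof}
Let $(S_i,M_i,\psi_i,\fa_i)$ be a sequence of systems of size $N$. Let $t_i$ be a jump of $(M_i^s+\fn_i^LM_i)_s$, and suppose that $t_i\to t$. We must show that $t\in\Q$ and that $t_i\ge t$ for infinitely many $i$. We may assume that $t>0$. Fix a nonprincipal ultrafilter; ``almost all $i$'' refers to it.

\smallskip
\emph{Step 1: the limit system.} Let $S_*$, $\fn_*$, $M_*$, $\psi_*$ and $\fa_*$ be the ultraproducts. Then $S_*$ is local, and $\fn_*$, $M_*$ and $\fa_*$ are generated by $N$ elements. The ring $S=S_*/\b igcap_j\fn_*^j$ is a complete noetherian local ring \cite[Chapter 8]{Scho}. Put $M=M_*/\bigcap_j\fn_*^jM_*$ and $\fa=\fa_*S$. By \eqref{EqCont}, $\psi_*$ induces a surjective $q^{-1}$-linear map $\psi$ on $M$. Thus $(S,M,\psi,\fa)$ is a system of size $N$.

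For each $j$, the module $M/\fn^jM$ is the ultraproduct of the modules $M_i/\fn_i^jM_i$, whose lengths are bounded. Ultraproducts commute with images and with multiplication by ideals that have a bounded number of generators. Hence the image of $\psi^n(\fa^mM)$ in $M/\fn^jM$ is the ultraproduct of the images of the $\psi_i^n(\fa_i^mM_i)$. Consider submodules of $M/\fn^jM$ built from finitely many such images by sums, intersections and multiplication by $\fn$. Their lengths, and any inclusion between them, are the same as for the $i$th system, for almost all $i$. We call this \emph{transfer}.

\smallskip
\emph{Step 2: $t$ is rational.} Let $\lambda(s)$ be the length of $M/(M^s+\fn^LM)$, and define $\lambda_i(s)$ in the same way. These functions are nondecreasing. Given $0\le s<s'$, choose $m$ and $n$ with $s<m/q^n<(m+N)/q^n<s'$. By Lemma \ref{LemBasic}(3) we have $M^{s'}\subseteq\psi^n(\fa^mM)\subseteq M^s$, and likewise for each $i$. So transfer gives
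\[
\lambda_i(s)\le\lambda(s')\quad\text{and}\quad\lambda(s)\le\lambda_i(s')\qquad\text{for almost all $i$.}
\]
By Proposition \ref{PropDiscrete} there is an $\epsilon\in(0,t/2)$ such that $\lambda$ has a constant value $\lambda^-$ on $[t-2\epsilon,t)$ and a constant value $\lambda^+$ on $[t,t+2\epsilon]$. For almost all $i$ we have $|t_i-t|<\epsilon$, and therefore
\begin{equation}\label{EqLengths}
\lambda^-\le\lambda_i(t-\epsilon)<\lambda_i(t_i)\le\lambda_i(t+\epsilon)\le\lambda^+ .
\end{equation}
So $t$ is a jump of $(M^s)$, and it is rational by Proposition \ref{PropDiscrete}.

\smallskip
\emph{Step 3: $t$ is not approached from below.} Choose $b$ and $h$ for $t$ as in \eqref{EqPsi}, with $l=N$. They define operators $\Psi$ and $\Psi_i$. By Lemma \ref{LemLeft} there is an $e$ such that $Z=\Psi^e(M)$ satisfies $\Psi(Z)=Z$, and $\psi^b(Z)+\fn^LM$ has colength $\lambda^-$. By the Artin--Rees lemma we can choose $j\geq q^b(L+N)$ with $Z\cap\fn^jM\subseteq\fn Z$.

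Put $j'=q^h(j+N)$ and $Z_i=\Psi_i^e(M_i)$. The modules $Z$, $\Psi(Z)$ and $\psi^b(Z)$ have the form $\psi^n(\fa^mM)$, by \eqref{EqPigeon}. So transfer shows that, for almost all $i$,
\begin{itemize}
\item[(a)] $Z_i\subseteq\Psi_i(Z_i)+\fn_i^jM_i$;
\item[(b)] $Z_i\cap\fn_i^jM_i\subseteq\fn_iZ_i+\fn_i^{j'}M_i$;
\item[(c)] $\psi_i^b(Z_i)+\fn_i^LM_i$ has colength $\lambda^-$.
\end{itemize}
Fix such an $i$. We claim that these finitely many conditions control all the iterates of $\Psi_i$, in the sense that
\begin{equation}\label{EqPersist}
Z_i\subseteq\Psi_i^m(Z_i)+\fn_i^jM_i\qquad\text{for every } m\ge0 .
\end{equation}
This is trivial for $m=0$. Assume it for $m$ and put $Y=\Psi_i^m(Z_i)$. Since $Y\subseteq Z_i$, condition (b) gives
\[
Z_i=Y+(Z_i\cap\fn_i^jM_i)\subseteq Y+\fn_iZ_i+\fn_i^{j'}M_i .
\]
By Nakayama's lemma, $Z_i\subseteq Y+\fn_i^{j'}M_i$. Applying $\Psi_i$ and using \eqref{EqCont}, we get $\Psi_i(Z_i)\subseteq\Psi_i(Y)+\fn_i^jM_i$. Together with (a), this is \eqref{EqPersist} for $m+1$.

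Now apply $\psi_i^b$ to \eqref{EqPersist}. By \eqref{EqCont} and the choice of $j$,
\[
\psi_i^b(Z_i)\subseteq\psi_i^b\Psi_i^{m+e}(M_i)+\fn_i^LM_i\qquad\text{for every $m$.}
\]
By Lemma \ref{LemLeft} for the $i$th system, $\psi_i^b(Z_i)\subseteq M_i^s+\fn_i^LM_i$ for every $s<t$. Then (c) gives $\lambda_i(s)\le\lambda^-$ for every $s<t$. Comparing with \eqref{EqLengths}, we conclude that $t_i\ge t$ for almost all $i$.
\end{proof}

\subsection{Jumps that follow a gap}

\begin{proposition}\label{PropGap}
Let $(S,M,\psi,\fa)$ be a system of size $N$, let $\pi\colon M\to P$ be a $q^{-1}$-linear map to a finitely generated $S$-module, and put $P^s=\pi(M^{qs})$. Suppose that $t\ge\delta>0$ is a jump of $(P^s)$ and that $P^s$ is constant on $[t-\delta,t)$. If $Q=q^n>(N+1)/\delta$ with $n\ge1$, then
\[
Qt\in\Z+\bigl(V_{NQ}\cap(N,N+1]\bigr).
\]
\end{proposition}

\begin{proof}
Write $Qt=m+u$ with $m\in\Z$ and $N<u\le N+1$. Then $m>Q(t-\delta)\ge0$. For a submodule $Y\subseteq M$ put $\Theta(Y)=\pi\psi^{n-1}(\fa^mY)$. Lemma \ref{LemBasic} gives
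\[
\Theta(M^v)=P^{(m+v)/Q}\quad\text{for } v\ge N,\qquad\text{and}\qquad \Theta(M)\subseteq P^{t-\delta}.
\]
Since $\fn^{NQ}\subseteq\fn^{[Q]}$ and $\pi\psi^{n-1}$ is $Q^{-1}$-linear, we also have $\Theta(\fn^{NQ}M)\subseteq\fn P^{t-\delta}$.

Suppose that $u\notin V_{NQ}$. Then $M^v\subseteq M^u+\fn^{NQ}M$ for some $v\in[N,u)$. Applying $\Theta$, we get
\[
P^{t-\delta}=P^{(m+v)/Q}\subseteq P^t+\fn P^{t-\delta}.
\]
By Nakayama's lemma $P^{t-\delta}=P^t$, which is impossible because $t$ is a jump.
\end{proof}

\subsection{Application to test ideals}

The next lemma justifies the last sentence of (B).

\begin{lemma}\label{LemFPure}
Let $(R,\fm)$ be local of embedding dimension at most $N$. Suppose that $(R,\Delta)$ is sharply $F$-pure and that $(q-1)(K_R+\Delta)$ is Cartier. Then $\tau=\tau(R;\Delta)$ is generated by $\binom{2N}{N}$ elements.
\end{lemma}

\begin{proof}
Let $x\in\tau\cap\fm^{N+1}$. For large $Q=q^n$, the Artin--Rees lemma gives $x^Q\in\fm^{NQ}\tau\subseteq\fm^{[Q]}\tau$. Since $\phi$ is surjective,
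\[
x\in\phi^n(x^QR)\subseteq\fm\,\phi^n(\tau)=\fm\tau .
\]
So $\tau/\fm\tau$ is a subquotient of $R/\fm^{N+1}$, whose length is at most $\binom{2N}{N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGap}]
Let $t$ belong to the set in question. There are a chart $\Spec R$ and a prime $\fp\subset R$ such that the test ideals localized at $\fp$ are constant on $[t-\delta,t)$ and jump at $t$. Replacing $R$ by $R[T]$ and $\fp$ by $\fp R[T]$, we may assume that the residue field at $\fp$ is infinite. The dimension and embedding dimension of $R_\fp$, the index, and the number of generators of $\tau(R_\fp;\Delta)$ do not change. Passing to a reduction of $\fa R_\fp$, we may assume that $\fa$ is generated by $\dim R_\fp$ elements.

In case (B), choose $q>1$ with $r\mid q-1$. Take $S=P=R_\fp$, $M=\tau(R_\fp;\Delta)$ and $\psi=\pi=\phi$. This is a system of size $N$, where for sharply $F$-pure pairs we first enlarge $N$ using Lemma \ref{LemFPure}.

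In case (A), only finitely many rings $R$ are involved. For each of them fix data as in Proposition \ref{PropPresentation}, and localize these data at the prime $\fp\oplus S_+$. The embedding dimension of $R_\fp$ is less than the length of $R_\fp/\fp^{[p]}R_\fp$, which is at most the number of generators of the $R$-module $F_*R$. So the resulting systems have size bounded independently of $\fp$ and $\fa$. Call the bound $N$.

In both cases $q$ and $N$ depend only on $\cP$, and $P^s=\tau(R_\fp;\Delta,\fa^s)$. Fix a power $Q$ of $q$ as in Proposition \ref{PropGap}. Then $t$ lies in
\[
Q^{-1}\bigl(\Z+(V_{NQ}\cap(N,N+1])\bigr),
\]
and this set is tame by Proposition \ref{PropVisible}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The schemes in $\cP$ have dimension at most some $d$. Localize at a point of $V(\fa)$ and, as above, replace $\fa$ by a reduction with $d$ generators. Skoda's formula $\tau(\Delta,\fa^{t+1})=\fa\,\tau(\Delta,\fa^t)$ holds for $t\geq d$, by \eqref{EqPigeon} and Proposition \ref{PropPresentation}. By Nakayama's lemma there is a jump in each interval $(t,t+1]$ with $t\geq d$. Hence $\xi_k\le d+k$, and it suffices to prove that $\Xi_k(\cP)$ is tame.

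We use induction on $k$, starting from $\Xi_0(\cP)=\{0\}$. Take a sequence of triples for which $\xi_k^{(i)}$ converges to some $t$. By induction, after passing to a subsequence, $\xi_{k-1}^{(i)}$ is nonincreasing and has a rational limit $t'\le t$.

If $t=t'$, then $t$ is rational. If $t>t'$, then the differences $\xi_k^{(i)}-\xi_{k-1}^{(i)}$ are bounded away from zero, and $t$ is rational by Theorem \ref{ThmGap}. Finally, if $\xi_k^{(i)}$ were strictly increasing, each of these differences would be at least the first one. That would contradict Theorem \ref{ThmGap}.
\end{proof}

\section{Failure of uniformity for unbounded families}\label{SecExamples}

We now show that each of the three bounds in (B) is needed when the other two hold. For the index this is clear: if $c\in(0,1)\cap\Z_{(p)}$, then $\xi_1(\bA^1,c\Div(x),(x))=1-c$.

The other two examples rest on the fact that test ideals need not be integrally closed \cite{MY}. The computations with base $p$ digits are of the kind used in \cite{He} and \cite{HTW}. Inequalities between vectors are meant in every coordinate.

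\subsection{Unbounded embedding dimension}

Let $n\geq3$ be prime to $2p$. Grade $A=\F_p[x,y,z]$ by $\Z/n$, with $x,y,z$ in degrees $1,1,-2$, and let $R_n$ be the subring of degree zero. This is the cyclic quotient singularity $\frac1n(1,1,-2)$. It is Gorenstein and strongly $F$-regular, so its index is one and its test ideal is trivial. For an integer $c$ with $n\le c\le pn$, consider in $R_n$
\[
h=y^{(p-1)n}+xyz,\qquad \fb=(x^2z,\ y^2z,\ x^cy^{pn-c},\ x^{pn}),\qquad \fa_{n,c}=h^3\,\fb^{3p-1}.
\]

\begin{theorem}\label{ThmQuotient}
For every real $t^*$ with $\frac1{3p}<t^*<\frac1{3p}+\frac1{18p^2}$ there are integers $c(n)$ such that
\[
\lim_{n\to\infty}\xi_k(\Spec R_n,0,\fa_{n,c(n)})=t^*\qquad\text{for every } k\ge2 .
\]
\end{theorem}

\begin{proof}
Write $R=R_n$ and $\fa=\fa_{n,c}$. Since $xyz$ has degree zero, the standard generator of $\operatorname{Hom}_A(F_*A,A)$ sends degree $pi$ to degree $i$. It restricts to a generator for $R$, because $R\subseteq A$ is \'etale away from the origin. So \eqref{EqBSTZ} gives $\tau(R;\fa^t)=I_t\cap R$, where $I_t=\tau(A;(\fa A)^t)$.

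\smallskip
\emph{Step 1: membership in $I_t$.} Put $s=3t$ and $r=(3p-1)t$, and assume that $s<1$. Let $u_0=(0,(p-1)n,0)$ and $u_1=(1,1,1)$ be the exponents of $h$. Let $\Pi$ be the convex hull of the four exponents that define $\fb$.

For large $Q$ and $J=\lceil tQ\rceil$ we have $I_t=(h^{3J}\fb^{(3p-1)J}A)^{[1/Q]}$. The terms of $h^{3J}$ have distinct $z$-exponents, all less than $Q$. By \eqref{EqRoot}, $I_t$ is a monomial ideal. For $m\in\Z_{>0}^3$, it contains $\bx^{m-(1,1,1)}$ exactly when
\[
ju_0+(3J-j)u_1+w<Qm
\]
for some $j$ with $\binom{3J}{j}\not\equiv0\pmod p$ and some monomial $\bx^w\in\fb^{(3p-1)J}$.

The choice $j=0$ is always allowed. If $1/p\le s<2/p$, then the leading base $p$ digit of $3J$ is a $1$ in the place $Q/p$. In that case Lucas' theorem shows that $j=Q/p$ and $j=3J-Q/p$ are allowed, and that every allowed $j$ has $j\ge Q/p$ or $3J-j\ge Q/p$. Letting $Q$ grow, we get two criteria.
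\begin{itemize}
\item[(S)] Let $s_0=0$ or, if $1/p\le s<2/p$, let $s_0\in\{0,\,1/p,\,s-1/p\}$. If $m>s_0u_0+(s-s_0)u_1+rv$ for some $v\in\Pi$, then $\bx^{m-(1,1,1)}\in I_t$.
\item[(N)] If $1/p\le s<2/p$ and $\bx^{m-(1,1,1)}\in I_t$, then $m>u_0/p+rv$ or $m>u_1/p+rv$ for some $v\in\Pi$.
\end{itemize}

\smallskip
\emph{Step 2: the first jump.} Apply (S) with $s_0=0$ and with $v$ on the segment from $(2,0,1)$ to $(0,2,1)$. This gives
\begin{equation}\label{EqShallow}
\bx^{m-(1,1,1)}\in I_t\qquad\text{if } s+r<m_3\text{ and } 2(s+r)<m_1+m_2 .
\end{equation}
So $I_t=A$ when $s+r=(3p+2)t<1$. On the other hand $\fa A\subseteq(x,y)^{2(3p+2)}$, so $I_t\subseteq(x,y)$ when $(3p+2)t\ge1$. Thus $\xi_1=1/(3p+2)$, and $\tau(R;\fa^t)\subseteq\fp:=(x,y)\cap R$ for $t\ge\xi_1$.

\smallskip
\emph{Step 3: the next jumps.} Let $t=\frac1{3p}+\epsilon$ with $0\le\epsilon\le\frac1{18p^2}$, and put
\[
\sigma=s-\frac1p=3\epsilon,\qquad \rho=\rho(t)=r-1+\frac1p=\frac2{3p}+(3p-1)\epsilon .
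\]
Then $s+r=1+\rho+\sigma$, and
\begin{equation}\label{EqRoom}
p(\rho+\sigma)+(p-1)\sigma=\tfrac23+(3p^2+5p-3)\epsilon<1 .
\end{equation}
In particular $\rho+\sigma<1/p<r$ and $s+r<3/2$. By \eqref{EqShallow}, $I_t$ contains every monomial of $\fp$ that is divisible by $z$. Every other monomial of $\fp$ is a multiple of some $x^iy^{n-i}$ with $0\le i\le n$. We claim that
\begin{equation}\label{EqClaim}
\begin{aligned}
x^iy^{n-i}&\in I_t &&\text{if } i\le n/p \text{ or } i>\rho c,\\
x^iy^{n-i}&\notin I_t &&\text{if } n/p+1\le i\le\rho c-1 .
\end{aligned}
\end{equation}

Here $m=(i+1,n-i+1,1)$. For the first assertion we use (S) with
\[
rv=r_0(\gamma,pn-\gamma,0)+(r-r_0)(1,1,1),\qquad 0\le r_0\le r,\quad c\le\gamma\le pn .
\]
It is enough to arrange that
\[
s_0+r_0>\rho+\sigma,\qquad r_0\gamma\le i,\qquad s_0(p-1)n+r_0(pn-\gamma)\le n-i,
\]
since the first inequality makes the total coefficient of $(1,1,1)$ less than one. There are three cases.
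\begin{itemize}
\item If $i\le n/p$, take $s_0=1/p$ and $r_0=0$.
\item If $i>pn(\rho+\sigma)$, take $s_0=0$, $\gamma=pn$, and $r_0$ slightly larger than $\rho+\sigma$.
\item If $\rho c<i\le pn(\rho+\sigma)$, take $s_0=\sigma$, $r_0$ slightly larger than $\rho$, and $\gamma=\min\{pn,i/r_0\}$. The third inequality becomes $\sigma(p-1)n+\max\{i,r_0pn\}\le n$, which follows from \eqref{EqRoom}.
\end{itemize}

For the second assertion we use (N). Since $i\ge n/p+1$, we have $m_2\le(p-1)n/p$, which rules out $m>u_0/p+rv$. Suppose that $m>u_1/p+rv$. Write $rv$ as a nonnegative combination of the four exponents of $\fb$, of total weight $r$, and let $r_0$ be the weight on the last two. The third coordinate gives $1>1/p+r-r_0$, that is, $r_0>\rho$. The first coordinate then gives $i+1>\rho c$. This proves \eqref{EqClaim}.

\smallskip
\emph{Step 4: conclusion.} Put $\rho^*=\rho(t^*)$ and $c=c(n)=\lfloor n/(p\rho^*)\rfloor$. Since $2/3<p\rho^*<1$, we have $n\le c\le pn$. Since $\rho^*c\le n/p$, \eqref{EqClaim} gives $\tau(R;\fa^{t^*})=\fp$. Therefore $\xi_2>t^*$.

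Fix $k\geq2$, put $i_0=\lceil n/p\rceil+1$, and let $i$ run through $i_0,i_0+2,\dots,i_0+2(k-2)$. For large $n$, the intervals $\{t: i\le\rho(t)c\le i+1\}$ are disjoint and lie within $O(k/n)$ of $t^*$. By \eqref{EqClaim}, the monomial $x^iy^{n-i}$ leaves the test ideal in the corresponding interval. So each of these $k-1$ intervals contains an $F$-jumping number, and $t^*<\xi_k\le t^*+O(k/n)$.
\end{proof}

\begin{remark}
A Gorenstein strongly $F$-regular local ring of dimension at most two is regular or a rational double point, so its embedding dimension is at most three. Adjoining variables to $R_n$ does not change the $F$-jumping numbers. Hence, for $k\ge2$, the $k$th $F$-jumping numbers on Gorenstein strongly $F$-regular schemes of dimension $d$ and characteristic $p$ satisfy the ascending chain condition if and only if $d\le2$. The example says nothing about $k=1$.
\end{remark}

\subsection{Test ideals with many generators}

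In the next example the variety is smooth and the ideal is fixed. Only the boundary varies.

\begin{theorem}\label{ThmGenerators}
Let $q\ge3$ and $A=\F_p[x,y,z]$. For every $e\ge1$ there is a nonzero $g\in A$ such that $\Delta=\frac1{q-1}\Div(g)$ satisfies
\[
1-q^{-1}-q^{-e-1}\le\xi_1(\Spec A,\Delta,(z))\le1-q^{-1}-q^{-e-3}.
\]
In particular, these first $F$-jumping numbers violate the ascending chain condition.
\end{theorem}

\begin{proof}
Put $n=q^{2e+4}+1$, $c=q^{e+4}$ and $\epsilon=c/n$, so that $q^{-e-1}<\epsilon<q^{-e}$. Let $U$ consist of the vectors
\[
\bigl(dn,(q-1-d)n,0\bigr)\quad\text{for } d\in\{0,\,1+\epsilon,\,2,\,3,\dots,q-1\},\qquad\text{and}\qquad\bigl(n,(q-2)n,1\bigr).
\]
They are integral and pairwise incongruent modulo $q$. Let $g=\sum_{u\in U}\bx^u$, and let $E\subseteq\R^3$ be the set of all sums $\sum_{i\ge1}q^{-i}u^{(i)}$ with $u^{(i)}\in U$. By \eqref{EqRoot}, for every $m\in\R_{\geq0}^3$,
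\begin{equation}\label{EqPhiMono}
\phi(\bx^{\lfloor m\rfloor}A)=\bigl(\bx^{\lfloor(m+u)/q\rfloor}:u\in U\bigr).
\end{equation}

We first show that $\tau=\tau(A;\Delta)$ equals $I=(\bx^{\lfloor m\rfloor}:m\in E)$. Since $E=(E+U)/q$, we have $\phi(I)=I$, and so $\tau\subseteq I$. Since $\partial g/\partial z$ is a monomial, $\Div(g)$ is smooth where $xyz\ne0$. Its coefficient in $\Delta$ is less than one, so $\tau$ is trivial there and contains some monomial $\bx^\mu$. By \eqref{EqPhiMono}, $\tau$ then contains $\bx^{\lfloor m+\mu/q^j\rfloor}$ for all $m\in E$ and all $j$. Taking $j$ large gives $I\subseteq\tau$. Now \eqref{EqBSTZ} and \eqref{EqPhiMono} yield
\[
\tau(A;\Delta,z^t)=\bigl(\bx^{\lfloor m+(0,0,t)\rfloor}:m\in E\bigr).
\]

Every $m\in E$ has $m_1+m_2=n$. So this ideal lies in $(x,y)^{n-1}$, and it contains $x^iy^{n-1-i}$ exactly when some $m\in E$ has $i<m_1<i+1$ and $m_3<1-t$.

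A point of $E$ amounts to an expansion $\theta=m_1/n=\sum_{i\geq 1} d_iq^{-i}$ with digits $d_i$ in $\{0,1,1+\epsilon,2,\dots,q-1\}$, and then $m_3=\sum_{d_i=1}q^{-i}$. A digit $d$ can begin an expansion of $\theta$ only if the remainder $q\theta-d$ lies in $[0,1]$.

Expand any $\theta\in[0,1]$ by the following rule. Use the digit $0$ if $q\theta\le1$, and the digit $1$ if $1<q\theta<1+\epsilon$. Otherwise use a digit $d\ge1+\epsilon$ with $q\theta-d\in[0,1]$. After a digit $1$ the remainder is less than $q^{-e}$, so the next $e$ digits are $0$. Hence $m_3\le q^{-1}+q^{-e-1}$. It follows that $\tau(A;\Delta,z^t)=(x,y)^{n-1}$ for $0\le t<1-q^{-1}-q^{-e-1}$. This is the lower bound.

For the upper bound, let $\theta=q^{-1}+\theta'q^{-e-3}$ with $1<\theta'<1+\epsilon$. Then $1<q\theta<1+\epsilon$, so every expansion of $\theta$ starts with $1$. The next $e+1$ digits are forced to be $0$, and the one after that is forced to be $1$. Thus $m_3\ge q^{-1}+q^{-e-3}$. The numbers $n\theta$ fill an interval of length $cq^{-e-3}=q$, which contains $(i,i+1)$ for some integer $i$. So $x^iy^{n-1-i}\notin\tau(A;\Delta,z^t)$ for $t=1-q^{-1}-q^{-e-3}$.
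\end{proof}

\section{Further questions and remarks}\label{SecQuestions}

For a single pair the index is unrestricted, but for families we have assumed that it is prime to $p$. When it is not, we do not know how to bound the number of generators of the module $M$ of Proposition \ref{PropPresentation}.

\begin{question}
Does the Main Theorem hold for sharply $F$-pure pairs of bounded embedding dimension and bounded index, if the index may be divisible by $p$?
\end{question}

Our example showing that the index must be bounded uses a boundary.

\begin{question}
Does the Main Theorem hold for all strongly $F$-regular schemes of bounded embedding dimension, with $\Delta=0$ and no condition on $K_X$?
\end{question}

\begin{remark}
Propositions \ref{PropVisible} and \ref{PropGap} use neither normality nor $F$-finiteness. They apply to every filtration that comes from a finitely generated Cartier module. Examples are the parameter test modules of a non-normal variety and the test ideals along centers of $F$-purity studied in \cite[Section 3.2]{BSTZ}.
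\end{remark}

\end{document}
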